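# A Short Proof of the Risk Formula for the Multiple Random Feature Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Yao and Cao determined the limiting excess risk of ridge regression on $K$ types of random features, when the sample size, the data dimension and the numbers of features grow proportionally. Their formula underlies their theory of multiple descent. In this paper, we give a short, self-contained proof of it. We append two test points to the sample and read the first two moments of the risk from a $2\times2$ corner of the resolvent of the Gram matrix. This reduces the problem to two expected traces, which follow from a rank-one identity and the Marchenko–Pastur law. The proof uses no linear pencil, no Gaussian equivalence and no multi-resolvent estimate. It covers non-centered activations and an intercept, removes the differentiability assumption on the activations, and improves the convergence from $L_1$ to $L_2$.

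## 1 Introduction

Random feature regression is one of the few nonlinear learning problems whose risk curve can be calculated exactly. Mei and Montanari (2022) carried out this calculation for one activation function and obtained double descent. Meng, Yao and Cao (2022) extended it to the *multiple random feature model* (MRFM), which combines $K$ activation functions, and used the result to exhibit risk curves with $K+1$ descents.

The proofs in both works are long. They proceed as follows:

1. The risk is expanded into traces of products of random matrices, and the terms due to the means of the activations are shown to be negligible.
2. The traces are written as first and second derivatives of the log-determinant of a linear pencil with five auxiliary parameters.
3. The limiting spectrum of the pencil is found, after a reduction to Gaussian data and polynomial activations.
4. The limit is integrated in the spectral parameter and differentiated in the auxiliary parameters.

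The pencil is needed because the expansion in item 1 places the population covariance of the features between two resolvents. We avoid this expansion through the following observation:

> *Once two test points are appended to the sample, the mean and the variance of the excess risk are determined by two training residuals and a $2\times2$ corner of one resolvent.*

Our contributions are the following.

1. We prove the risk formula for every $K$ from classical facts alone, all listed in Appendix B.1. We use no lemma from the two works above and no earlier theorem on random features.
2. We obtain the formula in its original matrix form. This includes showing that its defining system has a unique solution and that the matrix to be inverted is nonsingular.
3. We prove a slightly stronger statement: the convergence holds in $L_2$, and the activations may be discontinuous. This covers the step function, which appears in the experiments of Meng, Yao and Cao (2022) but does not satisfy their assumptions.

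Section 2 describes the model, Section 3 states the theorem, and Section 4 concludes. Appendix A derives the theorem from three propositions, which are proved in Appendices B–E.

### 1.1 Additional related works

The closest work is Adlam and Pennington (2020). For a centered activation, they calculated the limiting training and test errors with linear pencils and expressed both through the same two traces that we use. They observed that the two answers are related by the generalized cross-validation (GCV) formula of Golub, Heath and Wahba (1979). We reverse the order: we establish this relation first and use it to calculate the risk. Consistency of GCV has been proved for linear models by Hastie et al. (2022), for kernel regression under concentration assumptions by Misiakiewicz and Saeed (2024), and for polynomial neural-network features by Young, Montúfar and Sonthalia (2026).

There are several other routes to the test error. Hu and Lu (2023) proved a Gaussian equivalence theorem. Latourelle-Vigeant and Paquette (2023) developed a Dyson equation for correlated pencils and applied it to Lipschitz activations. Schröder et al. (2024) avoided pencils by proving anisotropic multi-resolvent equivalents for centered features with Lipschitz concentration. These works reach models that we do not treat, but their hypotheses exclude some of the activations allowed here.

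Several of our ingredients are borrowed. The deletion identity for ridge residuals is classical in cross-validation, and Mourtada and Rosasco (2022) used exchangeability to simplify risk bounds for ridge regression. Removing one column from a resolvent is the method of Silverstein and Bai (1995). Louart, Liao and Couillet (2018) applied it to random features together with Lipschitz concentration, and Schröder et al. (2024) used it in the same form as we do. The $L_2$ approximation of the activation appears in Cheng and Singer (2013). Randomizing the signal and using spherical harmonics follow Mei and Montanari (2022). Solving self-consistent equations by the Earle–Hamilton theorem is an idea of Helton, Rashidi Far and Speicher (2007).

### 1.2 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\mathbf 1$ for an all-one vector. We put $[K]=\{1,\dots,K\}$ and $\mathbb C_+=\{\Im z>0\}$. Limits are taken as $d\to\infty$, and $C$ denotes constants that do not depend on $d$.

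For random variables $Y_d$ and numbers $c_d>0$, the notation $Y_d=O_*(c_d)$ means that $\limsup_d\mathbb E|Y_d/c_d|^p<\infty$ for every $1\le p<\infty$. By Hölder's inequality, such bounds can be multiplied.

## 2 The multiple random feature model

**Definition 2.1 (Data).** The training pairs $(x_i,y_i)$ are $n$ independent copies of $(x,y)$, where
$$x\sim\mathrm{Unif}(\sqrt d\,\mathbb S^{d-1}),\qquad y=F_0+\langle\beta,x\rangle+\varepsilon .$$
Here $F_0\in\mathbb R$ and $\beta=\beta_d\in\mathbb R^d$ are deterministic. The noise is independent of $x$ and has a fixed law with $\mathbb E\varepsilon=0$, $\mathbb E\varepsilon^2=\tau^2$ and $\mathbb E\varepsilon^4<\infty$.

Let $\theta_1,\dots,\theta_N$ be uniform on the same sphere, independent of each other and of the data. Partition $[N]$ into sets $\mathcal N_1,\dots,\mathcal N_K$ of sizes $N_1,\dots,N_K$. Given activations $\sigma_1,\dots,\sigma_K$, the MRFM is
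$$f(x;a)=\sum_{j=1}^K\sum_{k\in\mathcal N_j}a_k\,\sigma_j\big(\langle\theta_k,x\rangle/\sqrt d\big).$$
For $\lambda>0$, the ridge estimator and its excess risk are
$$\hat a=\arg\min_a\Big\{\frac1n\sum_{i}\big(y_i-f(x_i;a)\big)^2+\frac dn\lambda\|a\|^2\Big\},\qquad
R_d=\mathbb E_x\big[F_0+\langle\beta,x\rangle-f(x;\hat a)\big]^2 .$$
The risk $R_d$ is random through the training inputs, the noise and the $\theta_k$.

## 3 Excess risks of multiple random feature models

The limit depends on each activation through the following constants.

**Definition 3.1.** For $\zeta\sim\mathrm N(0,1)$ and $j\in[K]$, let
$$\mu_{j,0}=\mathbb E\sigma_j(\zeta),\qquad \mu_{j,1}=\mathbb E\zeta\sigma_j(\zeta),\qquad \mu_{j,2}^2=\mathbb E\sigma_j(\zeta)^2-\mu_{j,0}^2-\mu_{j,1}^2 .$$
We abbreviate $\alpha_j=\mu_{j,1}^2$ and $\gamma_j=\mu_{j,2}^2$. Both are nonnegative and may vanish.

**Assumption 3.2.** Each $\sigma_j$ is measurable, and $|\sigma_j(u)|\le C_0e^{C_1|u|}$ for some constants $C_0,C_1$.

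**Assumption 3.3.** $N_j/d\to\psi_j\in(0,\infty)$ for $j\in[K]$, and $n/d\to\psi_{K+1}\in(0,\infty)$.

**Assumption 3.4.** $F_{1,d}:=\|\beta_d\|\to F_1<\infty$. If $F_0\neq0$, then $\mu_{j,0}\ne0$ for some $j$.

For $\xi\in\mathbb C_+$, the *$\nu$-system* is
$$
\begin{aligned}
\nu_j\Big(-\xi-\gamma_j\nu_{K+1}-\frac{\alpha_j\nu_{K+1}}{1-\nu_{K+1}\sum_{l\le K}\alpha_l\nu_l}\Big)&=\psi_j,\qquad j\in[K],\\
\nu_{K+1}\Big(-\xi-\sum_{l\le K}\gamma_l\nu_l-\frac{\sum_{l\le K}\alpha_l\nu_l}{1-\nu_{K+1}\sum_{l\le K}\alpha_l\nu_l}\Big)&=\psi_{K+1}.
\end{aligned}\tag{3.1}
$$
Proposition A.1 shows that it has exactly one solution $\nu(\xi)\in\mathbb C_+^{K+1}$, that this solution is analytic in $\xi$, and that $|\nu_j(\xi)|\le\psi_j/\Im\xi$. It is therefore the function $\nu$ of Meng, Yao and Cao (2022).

**Definition 3.5 (Auxiliary matrices).** Let $\nu^*=\nu(\mathrm i\sqrt\lambda)$, $M_N=\sum_{j\le K}\alpha_j\nu_j^*$ and $M_D=\nu^*_{K+1}M_N-1$. Let $H$ be the symmetric $(K+1)\times(K+1)$ matrix whose entries, for $j,l\in[K]$, are
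$$H_{jl}=-\frac{\nu_{K+1}^{*2}\alpha_j\alpha_l}{M_D^2}+\delta_{jl}\frac{\psi_j}{\nu_j^{*2}},\qquad
H_{j,K+1}=-\frac{\alpha_j}{M_D^2}-\gamma_j,\qquad
H_{K+1,K+1}=-\frac{M_N^2}{M_D^2}+\frac{\psi_{K+1}}{\nu_{K+1}^{*2}}.$$
Let $V$ have the four columns
$$v_1=(\gamma_1,\dots,\gamma_K,0)^\top,\qquad v_2=(0,\dots,0,1)^\top,$$
$$v_3=M_D^{-2}(\alpha_1,\dots,\alpha_K,M_N^2)^\top,\qquad v_4=M_D^{-2}(\nu_{K+1}^{*2}\alpha_1,\dots,\nu_{K+1}^{*2}\alpha_K,1)^\top .$$
The matrix $H$ is invertible by Proposition A.1, and we set $L=V^\top H^{-1}V$.

**Theorem 3.6.** *Under Assumptions 3.2–3.4, for every $\lambda>0$ we have $\mathbb E|R_d-\mathcal R|^2\to0$, where*
$$\mathcal R=F_1^2\Big(\frac1{M_D^2}+L_{3,4}+L_{1,4}\Big)+\tau^2\big(L_{2,3}+L_{1,2}\big).\tag{3.2}$$

**Remark 3.7.** The main theorems of Meng, Yao and Cao (2022), in their Section 3 for $K=2$ and Section 5 for general $K$, assert that $\mathbb E|R_d-\mathcal R|\to0$. They assume in addition that $F_1>0$ and that each $\sigma_j$ has a weak derivative of at most exponential growth. Both theorems are contained in Theorem 3.6.

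## 4 Conclusion

We have derived the limiting risk of the MRFM from two expected traces of the resolvent of the Gram matrix. Two held-out points link these traces to the risk and also give its concentration. The number of activation types enters only through finite sums. The proof uses a fixed $\lambda>0$ and gives no rate of convergence. It would be interesting to see whether the same method can reach the ridgeless case.

## A Proof of Theorem 3.6

The argument has four steps.

1. We solve the $\nu$-system and recognize $H$ as its Jacobian (Proposition A.1).
2. We calculate two expected traces of a resolvent (Proposition A.3).
3. We express the limit of the risk through these traces (Proposition A.4).
4. We check that this expression equals (3.2).

From now on we write $\bar\psi=\psi_{K+1}$.

### A.1 Step 1: the $\nu$-system and its Jacobian

For $b\in\mathbb C^{K+1}$, write $\bar b=b_{K+1}$, $A=\sum_{j\le K}\alpha_jb_j$ and $D=1+A\bar b$. Define
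$$\Gamma_j(b)=\gamma_j\bar b+\alpha_j\frac{\bar b}{D}\quad(j\in[K]),\qquad \Gamma_{K+1}(b)=\sum_{j\le K}\gamma_jb_j+\frac AD .$$
The substitution $\xi=\mathrm is$, $\nu=\mathrm ib$ turns (3.1) into
$$P_j(b):=\frac{\psi_j}{b_j}-\Gamma_j(b)=s,\qquad j\in[K+1].\tag{A.1}$$

**Proposition A.1.** *For $\Re s>0$, the system (A.1) has exactly one solution $b(s)$ whose coordinates all have positive real part. This solution is analytic in $s$, satisfies $|b_j(s)|\le\psi_j/\Re s$, and is real for real $s$. The Jacobian $P'(b(s))$ is invertible, and it equals $H$ when $s=\sqrt\lambda$.*

The proof is in Appendix C. Taking $s=\sqrt\lambda$ and $b=b(s)$, we define three smooth functions of $\lambda>0$:
$$g(\lambda)=\frac{\bar b}{s},\qquad t(\lambda)=\frac{\bar b}{sD},\qquad \mathcal E(\lambda)=F_1^2\,t(\lambda)+\tau^2g(\lambda).\tag{A.2}$$

### A.2 Step 2: two traces of the resolvent

**Definition A.2 (Enlarged sample).** Let $m=n+2$. Index the training pairs by $3,\dots,m$, and let $(x_1,y_1)$ and $(x_2,y_2)$ be two further independent pairs. Let $X\in\mathbb R^{m\times d}$ and $\Theta\in\mathbb R^{N\times d}$ have rows $x_i$ and $\theta_k$. Define $Z\in\mathbb R^{m\times N}$ by
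$$Z_{ik}=d^{-1/2}\sigma_j\big(\langle x_i,\theta_k\rangle/\sqrt d\big),\qquad k\in\mathcal N_j,$$
and put
$$S=XX^\top/d,\qquad G=(ZZ^\top+\lambda I)^{-1},\qquad \widetilde G=(Z^\top Z+\lambda I)^{-1}.$$

**Proposition A.3.** *For every $\lambda>0$, we have $d^{-1}\mathbb E\operatorname{tr}G\to g(\lambda)$ and $d^{-1}\mathbb E\operatorname{tr}(GS)\to t(\lambda)$.*

The proof is in Appendix D.

### A.3 Step 3: the risk from two test points

**Proposition A.4.** *For every $\lambda>0$, we have $R_d+\tau^2\to-\bar\psi\,\mathcal E'(\lambda)/g(\lambda)^2$ in $L_2$.*

The proof is in Appendix E.

### A.4 Step 4: completion of the proof

*Proof of Theorem 3.6.* By Proposition A.4, it remains to show that $\mathcal R+\tau^2=-\bar\psi\mathcal E'/g^2$. Let $s=\sqrt\lambda$ and $b=b(s)$, so that $M_N=\mathrm iA$ and $M_D=-D$. The columns of $V$ are then gradients in $b$:
$$v_1+v_3=\nabla\Gamma_{K+1},\qquad v_2=\nabla\bar b,\qquad v_4=\nabla(\bar b/D).$$
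Put $\ell(b)=F_1^2\bar b/D+\tau^2\bar b$. Then $\nabla\ell=F_1^2v_4+\tau^2v_2$ and $\nabla\ell^\top v_2=F_1^2/D^2+\tau^2$. Since $H=P'(b)$ is symmetric, its last column is
$$Hv_2=\nabla P_{K+1}=-(\bar\psi/\bar b^2)\,v_2-(v_1+v_3).$$
Therefore (3.2) can be written as
$$\mathcal R+\tau^2=\nabla\ell^\top\big(v_2+H^{-1}(v_1+v_3)\big)=-\frac{\bar\psi}{\bar b^2}\,\nabla\ell^\top H^{-1}v_2.\tag{A.3}$$

We find $H^{-1}v_2$ from a scaling symmetry. Replace $b$ by $(cb_1,\dots,cb_K,\bar b/c)$. This preserves $D$, divides $P_1,\dots,P_K$ and $\ell$ by $c$, and multiplies $P_{K+1}$ by $c$. Differentiating at $c=1$ gives, with $p=(b_1,\dots,b_K,-\bar b)^\top$,
$$Hp=s(2v_2-\mathbf 1),\qquad \nabla\ell^\top p=-\ell .$$
Differentiating (A.1) in $s$ gives $Hb'(s)=\mathbf 1$. Hence $H^{-1}v_2=(sb'(s)+p)/(2s)$. Since $\ell(b(s))=s\,\mathcal E(s^2)$, we obtain
$$\nabla\ell^\top H^{-1}v_2=\frac1{2s}\Big(s\frac{\mathrm d}{\mathrm ds}\big[s\,\mathcal E(s^2)\big]-s\,\mathcal E(s^2)\Big)=s^2\mathcal E'(\lambda).$$
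Substituting this and $\bar b=sg$ into (A.3) finishes the proof. ∎

## B Preliminary lemmas

### B.1 Classical facts

The outside results that we use are the following.

**(F1) Marginals of the sphere.** Let $\|x\|=\sqrt d$ and let $\theta$ be uniform on $\sqrt d\,\mathbb S^{d-1}$. Then $T=\langle x,\theta\rangle/\sqrt d$ has mean $0$, variance $1$ and density proportional to $(1-u^2/d)_+^{(d-3)/2}$. This density tends to the standard normal density and is at most $Ce^{-u^2/4}$ for $d\ge6$. In particular $\sigma_j(T)=O_*(1)$, so each row and each column of $Z$ has norm $O_*(1)$.

**(F2) Operator norms.** $\|X\|$ and $\|\Theta\|$ are $O_*(\sqrt d)$ (Vershynin, 2012, Theorem 5.39).

**(F3) Variance inequalities** (Ledoux, 2001; Boucheron, Lugosi and Massart, 2013). A smooth function $F$ of independent uniform points of $\sqrt d\,\mathbb S^{d-1}$, $d\ge2$, satisfies the Poincaré inequality $\operatorname{Var}F\le2\,\mathbb E\|\nabla F\|^2$. A square-integrable function $F$ of independent variables satisfies the Efron–Stein inequality $\operatorname{Var}F\le\frac12\sum_i\mathbb E(F-F^{(i)})^2$, where $F^{(i)}$ is obtained by resampling the $i$th variable.

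**(F4) Moments of sums.** Let $\eta$ have independent centered coordinates, and let $a$ and $M$ be a deterministic vector and matrix. If the coordinates are bounded in $L_p$, $p\ge2$, then $\mathbb E|a^\top\eta|^p\le C\|a\|^p$ (Marcinkiewicz–Zygmund). If they are bounded in $L_4$, then expanding the square gives $\operatorname{Var}(\eta^\top M\eta)\le C\|M\|_F^2$.

**(F5) Funk–Hecke theorem** (Atkinson and Han, 2012, Chapter 2). An integral operator on the sphere, whose square-integrable kernel depends only on the inner product, acts as a scalar on the spherical harmonics of each degree. For $d\ge3$, the harmonics of any given degree $\ge2$ form a space of dimension at least $d^2/2$.

**(F6) Marchenko–Pastur law** (Marchenko and Pastur, 1967). For $u\ge0$ and $v>0$, the quantity $d^{-1}\mathbb E\operatorname{tr}(uS+vI)^{-1}$ converges to the positive solution $q$ of
$$vq+\frac{uq}{1+uq}=\bar\psi .$$

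**(F7) Earle–Hamilton theorem** (Earle and Hamilton, 1970; see Harris, 2003). A holomorphic map of a bounded domain $\Omega\subset\mathbb C^k$ into a compact subset of $\Omega$ has a unique fixed point. Its iterates converge to this point, locally uniformly on $\Omega$.

We also use the deterministic bounds $\|G\|\le1/\lambda$ and $\|GZ\|\le1/(2\sqrt\lambda)$, and their analogues for $\widetilde G$.

### B.2 Three lemmas on the feature matrix

The first lemma concerns single diagonal entries. Exchangeability bounds one such entry by an average, and this lets us smooth the activations.

**Lemma B.1 (Diagonal entries).** *We have $\operatorname{Var}G_{11}\to0$ and $\max_k\operatorname{Var}\widetilde G_{kk}\to0$.*

*Proof.* Since $\mathrm dG=-G(\mathrm dZ)Z^\top G-GZ(\mathrm dZ)^\top G$, the map $Z\mapsto G$ is $\lambda^{-3/2}$-Lipschitz in the Frobenius norm.

Fix $\delta>0$. Choose smooth compactly supported functions $\sigma_j^\circ$ with $\int(\sigma_j-\sigma_j^\circ)^2e^{-u^2/4}\,\mathrm du\le\delta$, and define $Z^\circ$ and $G^\circ$ from them. Exchangeability of the rows and (F1) give
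$$\mathbb E(G_{11}-G_{11}^\circ)^2\le\frac{\mathbb E\|G-G^\circ\|_F^2}{m}\le\frac{\mathbb E\|Z-Z^\circ\|_F^2}{\lambda^3m}\le C\delta,$$
where $C$ does not depend on $\delta$. The functions $\sigma_j^\circ$ have bounded derivatives, so
$$\|\mathrm dZ^\circ\|_F\le\frac{C_\delta}{d}\big(\|\Theta\|\,\|\mathrm dX\|_F+\|X\|\,\|\mathrm d\Theta\|_F\big).$$
By (F2), the gradient of $G_{11}^\circ$ in $(X,\Theta)$ thus has norm $O_*(d^{-1/2})$. The Poincaré inequality gives $\operatorname{Var}G_{11}^\circ\to0$. Hence $\limsup\operatorname{Var}G_{11}\le C\delta$, and $\delta$ was arbitrary.

For $\widetilde G_{kk}$ with $k\in\mathcal N_j$, apply the same argument to $Z^\top$, averaging over the $N_j$ exchangeable columns of type $j$. ∎

The second lemma will remove both the intercept and the means of the activations.

**Lemma B.2 (The constant direction).** *If $\mu_{j,0}\ne0$ for some $j$, then $\|G\mathbf 1\|=O_*(1)$.*

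*Proof.* Let $c=\mathbb E\sigma_j(T)$, which tends to $\mu_{j,0}$ by (F1). Let $a\in\mathbb R^N$ equal $\sqrt d/(cN_j)$ on $\mathcal N_j$ and $0$ elsewhere, so that $\|a\|=O(1)$. Given $x_i$, the entry $(Za)_i$ is an average of $N_j$ independent copies of $\sigma_j(T)/c$, which has mean $1$. By (F4), $(Za)_i-1=O_*(d^{-1/2})$, and Minkowski's inequality gives $\|Za-\mathbf 1\|=O_*(1)$. Consequently
$$\|G\mathbf 1\|\le\|GZ\|\,\|a\|+\|G\|\,\|\mathbf 1-Za\|=O_*(1).\qquad∎$$

The third lemma shows where $\alpha_j$ and $\gamma_j$ come from.

**Lemma B.3 (Second moments of a column).** *If $z$ is a column of $Z$ with index in $\mathcal N_j$, then*
$$d\,\mathbb E[zz^\top\mid X]=c_0^2\,\mathbf 1\mathbf 1^\top+\alpha_jS+\gamma_jI+\Delta,$$
*where $c_0=\mathbb E\sigma_j(T)\to\mu_{j,0}$ and $\mathbb E\|\Delta\|_F^2=o(d)$.*

*Proof.* Write $\sigma_j(u)=c_0+c_1u+\varphi(u)$ with $c_1=\mathbb ET\sigma_j(T)$, so that $\mathbb E\varphi(T)=\mathbb ET\varphi(T)=0$. By (F1) and dominated convergence, $c_1^2\to\alpha_j$ and $\mathbb E\varphi(T)^2\to\gamma_j$.

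For fixed $x$, the function $\theta\mapsto\varphi(\langle x,\theta\rangle/\sqrt d)$ is orthogonal to the constants and to $\langle x,\theta\rangle$. By reflection, it is also orthogonal to $\langle e,\theta\rangle$ for every $e\perp x$. Therefore
$$d\,\mathbb E[z_iz_l\mid X]=c_0^2+c_1^2S_{il}+Q(x_i,x_l),\qquad
Q(x,x')=\mathbb E_\theta\,\varphi\Big(\frac{\langle x,\theta\rangle}{\sqrt d}\Big)\varphi\Big(\frac{\langle x',\theta\rangle}{\sqrt d}\Big).$$

Let $\mathcal T$ be the symmetric integral operator with kernel $\varphi(\langle x,\theta\rangle/\sqrt d)$ for the uniform probability measure. Its squared Hilbert–Schmidt norm is $\mathbb E\varphi(T)^2=O(1)$, and it annihilates the harmonics of degrees $0$ and $1$. By (F5), each nonzero eigenvalue has multiplicity at least $d^2/2$, so $\|\mathcal T\|^2=O(d^{-2})$. As $Q$ is the kernel of $\mathcal T^2$,
$$\mathbb E\,Q(x_1,x_2)^2=\|\mathcal T^2\|_{\rm HS}^2\le\|\mathcal T\|^2\|\mathcal T\|_{\rm HS}^2=O(d^{-2}).$$
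Thus the off-diagonal part of $(Q(x_i,x_l))_{il}$ has expected squared Frobenius norm $O(1)$. The rest of $\Delta$ is $(c_1^2-\alpha_j)S+(\mathbb E\varphi(T)^2-\gamma_j)I$, whose expected squared Frobenius norm is $o(d)$ by (F2). ∎

## C Proof of Proposition A.1

Let $\Pi=\{z:\Re z>0\}\cup\{0\}$, and suppose that $b\in\Pi^{K+1}$. Then $A\in\Pi$, so $A\bar b$ is not a negative real number and $D\neq0$. Moreover, $\bar b/D$ is either $0$ or $(1/\bar b+A)^{-1}$, and $A/D$ is either $0$ or $(1/A+\bar b)^{-1}$. Hence $\Re\Gamma_j(b)\ge0$ for all $j$.

The solutions of (A.1) are the fixed points of the map $\Phi_j(b)=\psi_j/(s+\Gamma_j(b))$. This map sends $\Pi^{K+1}$ into
$$\Omega=\{b:\ b_j\ne0\text{ and }\Re(\psi_j/b_j)>\tfrac12\Re s\text{ for all }j\}.$$
The set $\Omega$ is a product of open discs tangent to the imaginary axis at $0$, so its closure lies in $\Pi^{K+1}$. Thus $\Phi(\overline\Omega)$ is a compact subset of $\Omega$, and (F7) gives existence and uniqueness. The bound $|b_j|\le\psi_j/\Re s$ follows from $b=\Phi(b)$. For real $s$, the map $\Phi$ preserves positive vectors, so the limit of its iterates is real.

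At the fixed point, $\Phi'(b)^k$ is the derivative of the $k$th iterate. It tends to $0$, because the iterates converge locally uniformly to a constant. Hence $I-\Phi'(b)$ is invertible, and so is
$$P'(b)=-\operatorname{diag}(\psi_j/b_j^2)\,\big(I-\Phi'(b)\big).$$
The inverse function theorem and uniqueness now show that $b(s)$ is analytic.

Finally, for $j,l\in[K]$,
$$\partial_lP_j=\frac{\bar b^2\alpha_j\alpha_l}{D^2}-\delta_{jl}\frac{\psi_j}{b_j^2},\qquad
\partial_{K+1}P_j=\partial_jP_{K+1}=-\frac{\alpha_j}{D^2}-\gamma_j,\qquad
\partial_{K+1}P_{K+1}=\frac{A^2}{D^2}-\frac{\bar\psi}{\bar b^2}.$$
At $s=\sqrt\lambda$ these are the entries of $H$, since $\nu^*=\mathrm ib$, $M_N=\mathrm iA$ and $M_D=-D$. ∎

## D Proof of Proposition A.3

The numbers $d^{-1}\mathbb E\operatorname{tr}G$, $d^{-1}\mathbb E\operatorname{tr}(GS)$ and $\lambda\mathbb E\widetilde G_{kk}$ for $k\in\mathcal N_j$ are bounded. Pass to any subsequence along which they converge, and call the limits $\hat g$, $\hat t$ and $h_j$. All are nonnegative. It suffices to prove that $\hat g=g(\lambda)$ and $\hat t=t(\lambda)$.

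**Step 1: one column.** Let $z$ be column $k\in\mathcal N_j$ of $Z$, and let $G_-=(ZZ^\top-zz^\top+\lambda I)^{-1}$. The resolvent identity and the relation $Z^\top GZ=I-\lambda\widetilde G$ give
$$G_-=G+G_-zz^\top G,\qquad z^\top Gz=1-\lambda\widetilde G_{kk},\qquad\text{hence}\qquad Gz=\lambda\widetilde G_{kk}\,G_-z.\tag{D.1}$$
Let $B$ be an $m\times m$ matrix that depends only on $X$ and satisfies $\|B\|=O_*(1)$. Then $z^\top G_-Bz=O_*(1)$, and $G_-B$ does not involve $\theta_k$. Lemmas B.1 and B.3 yield
$$\mathbb E\,z^\top GBz=h_j\,\mathbb E\,z^\top G_-Bz+o(1)=\frac{h_j}d\,\mathbb E\operatorname{tr}\big[G_-B(c_0^2\mathbf 1\mathbf 1^\top+\alpha_jS+\gamma_jI+\Delta)\big]+o(1).$$
We simplify the last trace in three ways.

- The term with $\Delta$ is $o(1)$ by Cauchy–Schwarz, since $\|G_-B\|_F=O_*(\sqrt d)$.
- The term $c_0^2\,\mathbb E[\mathbf 1^\top G_-B\mathbf 1]/d$ is $o(1)$. If $\mu_{j,0}=0$, this holds because $c_0\to0$. Otherwise (D.1) and Lemma B.2 give $\|G_-\mathbf 1\|\le(1+\|z\|^2/\lambda)\|G\mathbf 1\|=O_*(1)$, so the term is $O(d^{-1/2})$.
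- In what remains, replacing $G_-$ by $G$ costs $O(1/d)$, since $G_--G$ has rank at most one and norm at most $1/\lambda$.

We conclude that
$$\mathbb E\,z^\top GBz=\frac{h_j}{d}\,\mathbb E\operatorname{tr}\big[GB(\alpha_jS+\gamma_jI)\big]+o(1).\tag{D.2}$$
For $B=I$, the left side tends to $1-h_j$ by (D.1). Thus
$$h_j\,(1+\alpha_j\hat t+\gamma_j\hat g)=1.\tag{D.3}$$

**Step 2: all columns.** Put $u=\sum_{j\le K}\psi_jh_j\alpha_j$ and $v=\lambda+\sum_{j\le K}\psi_jh_j\gamma_j$. Sum (D.2) over the columns and divide by $d$. Columns of the same type contribute equally, and $ZZ^\top G=I-\lambda G$. Hence
$$\frac1d\,\mathbb E\operatorname{tr}B=\frac1d\,\mathbb E\operatorname{tr}\big[GB(uS+vI)\big]+o(1).\tag{D.4}$$
Take first $B=(uS+vI)^{-1}$ and apply (F6). Then take $B=I$. We find that $\hat g>0$ and
$$v\hat g+\frac{u\hat g}{1+u\hat g}=\bar\psi=v\hat g+u\hat t.\tag{D.5}$$
If $u>0$, it follows that $\hat t=\hat g/(1+u\hat g)$. The same is true if $u=0$: then $B=S$ in (D.4) gives $v\hat t=\bar\psi=v\hat g$, because $\operatorname{tr}S=m$.

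**Step 3: identification.** Set $s=\sqrt\lambda$, $b_j=\psi_jh_j/s$ for $j\in[K]$, and $\bar b=s\hat g$. These numbers are positive, and they satisfy $A=u/s$, $D=1+u\hat g$ and $\hat t=\bar b/(sD)$. Equations (D.3) and (D.5) become
$$\frac{\psi_j}{b_j}=s(1+\alpha_j\hat t+\gamma_j\hat g)=s+\Gamma_j(b),\qquad
\frac{\bar\psi}{\bar b}=\frac1s\Big(v+\frac uD\Big)=s+\Gamma_{K+1}(b).$$
This is (A.1). By Proposition A.1 we have $b=b(s)$, and so $\hat g=g(\lambda)$ and $\hat t=t(\lambda)$. ∎

## E Proof of Proposition A.4

By rotation invariance, the law of $R_d$ depends on $\beta$ only through $\|\beta\|$. We may therefore take $\beta$ to have independent coordinates, uniform on $\{\pm F_{1,d}/\sqrt d\}$ and independent of $X$, $\Theta$ and the noise. Let $y,\varepsilon\in\mathbb R^m$ collect the labels and noises of the enlarged sample. Then
$$Gy=F_0\,G\mathbf 1+w,\qquad w=G(X\beta+\varepsilon)=W\eta,$$
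where $W=G\,[X/\sqrt d,\ I]$ and $\eta=(\sqrt d\,\beta,\varepsilon)$. We have $\|W\|=O_*(1)$. The vector $\eta$ is independent of $(X,\Theta)$, and its coordinates are independent, centered and bounded in $L_4$. The coordinates of $w$ are exchangeable, and (F4) gives
$$\mathbb E[w_i^4\mid X,\Theta]\le C\|W\|^4.\tag{E.1}$$

**Step 1: the two test residuals.** Let $J=\{1,2\}$, and put $r_i=y_i-f(x_i;\hat a)$ for $i\in J$. Here $\hat a$ is fitted on the $n$ training pairs only. Given these pairs, $\Theta$ and $\beta$, the residuals $r_1$ and $r_2$ are independent, and each has second moment $R_d+\tau^2$. Thus
$$\mathbb E(R_d+\tau^2)=\mathbb E\,r_1^2,\qquad \mathbb E(R_d+\tau^2)^2=\mathbb E\,r_1^2r_2^2.\tag{E.2}$$

Let $M=ZZ^\top+\lambda I$. The kernel form of ridge regression gives $r=y_J-M_{JJ^c}(M_{J^cJ^c})^{-1}y_{J^c}$. Block inversion of $M$ gives
$$G_{JJ^c}=-G_{JJ}M_{JJ^c}(M_{J^cJ^c})^{-1},\qquad 0\prec(G_{JJ})^{-1}\preceq M_{JJ}.$$
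It follows that $\|(G_{JJ})^{-1}\|=O_*(1)$ by (F1), and that
$$r=(G_{JJ})^{-1}(Gy)_J.\tag{E.3}$$

**Step 2: the corner is asymptotically scalar.** Put $\kappa=\bar\psi/g(\lambda)$. By exchangeability and Proposition A.3,
$$\mathbb EG_{11}=\frac{\mathbb E\operatorname{tr}G}{m}\to\frac1\kappa,\qquad
\mathbb EG_{12}^2\le\frac{\mathbb E\|G\|_F^2}{m(m-1)}\le\frac1{\lambda^2(m-1)}.$$
Together with Lemma B.1, this shows that $(G_{JJ})^{-1}\to\kappa I$ in probability. The convergence holds in every $L_p$, because $\|(G_{JJ})^{-1}\|=O_*(1)$. By (E.3),
$$r-\kappa w_J=\big((G_{JJ})^{-1}-\kappa I\big)w_J+F_0\,(G_{JJ})^{-1}(G\mathbf 1)_J .$$
The first term tends to $0$ in $L_4$, by conditioning on $(X,\Theta)$ and using (E.1). The second term vanishes if $F_0=0$. If $F_0\ne0$, then Lemma B.2 applies by Assumption 3.4, and exchangeability gives
$$\mathbb E(G\mathbf 1)_i^8\le\frac{\mathbb E\|G\mathbf 1\|^8}{m}\to0 .$$
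In both cases $r-\kappa w_J\to0$ in $L_4$.

Let $Y=\|w\|^2/m$. Exchangeability and (E.1) give $\mathbb EY=\mathbb Ew_1^2$ and $\mathbb EY^2=\mathbb Ew_1^2w_2^2+O(1/m)$. By Hölder's inequality, (E.2) therefore becomes
$$\mathbb E(R_d+\tau^2)=\kappa^2\,\mathbb EY+o(1),\qquad \mathbb E(R_d+\tau^2)^2=\kappa^4\,\mathbb EY^2+o(1).\tag{E.4}$$

**Step 3: the mean and variance of $Y$.** We have
$$\overline Y:=\mathbb E[Y\mid X,\Theta]=\frac1m\operatorname{tr}\big[G^2(F_{1,d}^2S+\tau^2I)\big].$$
The functions $\mathcal E_d(\lambda)=d^{-1}\mathbb E\operatorname{tr}[G(F_{1,d}^2S+\tau^2I)]$ are convex and differentiable on $(0,\infty)$. By Proposition A.3 they converge pointwise to the smooth function $\mathcal E$. The derivative of a convex function lies between its left and right difference quotients, so $\mathcal E_d'\to\mathcal E'$. Since $\partial_\lambda G=-G^2$,
$$\mathbb EY=-\frac dm\,\mathcal E_d'(\lambda)\to-\frac{\mathcal E'(\lambda)}{\bar\psi}.$$

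For the variance, (F4) gives
$$\operatorname{Var}(Y\mid X,\Theta)\le\frac{C\|W^\top W\|_F^2}{m^2}\le\frac{C\|W\|^4}{m}.$$
Resampling one $x_i$ or one $\theta_k$ changes each of $ZZ^\top$, $G$ and $S$ by a matrix of rank at most $2$. It therefore changes $G^2(F_{1,d}^2S+\tau^2I)$ by a matrix of rank at most $6$ and norm $O_*(1)$, and changes $\overline Y$ by $O_*(1/d)$. There are $m+N=O(d)$ such variables, so the Efron–Stein inequality gives $\operatorname{Var}\overline Y=O(1/d)$. Hence $\operatorname{Var}Y\to0$.

By (E.4), the variance of $R_d+\tau^2$ tends to $0$, and its mean tends to
$$-\frac{\kappa^2\,\mathcal E'(\lambda)}{\bar\psi}=-\frac{\bar\psi\,\mathcal E'(\lambda)}{g(\lambda)^2}.$$
This is the claimed convergence in $L_2$. ∎
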